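\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fom}{\mathrm{FO}^{\mathsf{M}}}
\newcommand{\fomts}{\mathrm{FO}^{\mathsf{mts}}[+]}
\newcommand{\esomts}{\mathrm{ESO}^{\mathsf{mts}}[+]}
\newcommand{\mincl}{\mathrel{\subseteq^{+}}}
\newcommand{\inex}{\fom[{\mincl},{\mid}\,]}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\A}{\forall}
\newcommand{\E}{\exists}
\newcommand{\ta}{\bar a}
\newcommand{\tu}{\bar u}
\newcommand{\tv}{\bar v}
\newcommand{\tw}{\bar w}
\newcommand{\tx}{\bar x}
\newcommand{\ty}{\bar y}
\newcommand{\tz}{\bar z}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

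\title{Multiteam Semantics and the Presburger Fragment:\\ A Compositional Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiteam semantics evaluates formulae on multisets of assignments, so that
dependencies can refer to how often a datum occurs. Gr\"adel and Wilke proved
that, under this semantics, inclusion-exclusion logic is as expressive as the
Presburger fragment of existential second-order logic over a class of
metafinite structures. The hard half of their proof first brings second-order
sentences into a normal form and then simulates that normal form.

In this paper we prove their theorem without a normal form. Every numerical
term counts the solutions of one quantifier-free formula, so an arbitrary
equation between terms becomes a single guarded inclusion atom. The rest of the
sentence is translated operator by operator. The translation needs no auxiliary
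functions and has quadratic size.
\end{abstract}

\section{Introduction}

Logics of dependence and independence are usually interpreted over teams, which
are sets of assignments \cite{Hodges,Vaananen}. Their expressive power is
measured against existential second-order logic. A basic result of this kind is
Galliani's theorem that inclusion and exclusion atoms suffice to define all
existential second-order properties of non-empty teams \cite{Galliani}.

A team does not record how often an assignment occurs. When this matters, as it
does for databases and statistical data, teams are replaced by multisets of
assignments, called multiteams \cite{DurandMulti,GW}. The second-order logic
used for comparison must then be able to calculate with multiplicities.
Gr\"adel and Wilke \cite{GW} found a suitable logic in metafinite model theory
\cite{GG}. Their logic $\esomts$ quantifies over functions into $\N$ of bounded
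total weight and states equations between sums. They proved that it has the
same expressive power as multiteam inclusion-exclusion logic $\inex$.

\subsection*{Objectives of this paper}

We give a simpler proof of this characterisation, in its full generality. The
translation into $\esomts$ just writes down the semantic rules. We include it
for completeness (Theorem~\ref{thm:easy}) and claim no novelty for it.

The difficulty lies in the converse (Theorem~\ref{thm:main}). The proof in
\cite[Section~7]{GW} Skolemises the first-order quantifiers, flattens the terms
by means of new function variables, moves the new function quantifiers to the
front while controlling their bounds, and passes to disjunctive normal form.
The resulting sentence is then translated, and the two directions of
correctness are checked separately.

We omit all four preparatory steps. Suppose that a multiteam $B$ encodes the
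functions of the given sentence. Two observations then suffice.
\begin{itemize}
\item The value of any term, however deeply nested, is the number of solutions
of a quantifier-free formula over $B$. We mark the solutions for the left side
of an equation by $01$ and those for the right side by $10$. The equation holds
precisely when the two marker columns have the same distribution, which is what
an inclusion atom says.
\item The first-order operators can be evaluated on multiteams that consist of
one complete copy of $B$ for each assignment under consideration. Dependence
atoms keep the copies intact, so the functions are available at every
subformula.
\end{itemize}
Each observation is proved by a short induction. No result from the literature
is assumed.

\subsection*{Related work}

Several ingredients come from Gr\"adel and Wilke \cite{GW}. They encode bounded
functions by flagged rows in slices of a universal extension. They also compare
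two counts for each value of a tuple $\tx$ by an inclusion atom prefixed with
$\tx$, and select disjuncts by dependence atoms. Our contribution is to apply
these devices directly to arbitrary terms and formulae. Our description of
their proof refers to the arXiv version of November 2020. We have not compared
it with the journal version, or with Wilke's further study of the Presburger
fragment \cite{Wilke}.

For probabilistic teams, Durand et al.\ \cite{DurandProb} prove a related
characterisation, again by way of a normal form with flat equations. Hannula
and Virtema \cite{HV} obtain an analogue for additive real arithmetic. Closest
in spirit to our argument is R\"onnholm's compositional translation of
existential second-order logic into inclusion-exclusion logic under team
semantics \cite{Ronnholm}. He uses a special disjunction that preserves the
encoded relations on both sides of a split.

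Simulating Skolem functions by dependence atoms is due to V\"a\"an\"anen
\cite{Vaananen}, and defining dependence by exclusion to Galliani
\cite{Galliani}. Collapsing nested sums into a single count is a familiar
technique in the descriptive complexity of counting; see the prenex normal form
of Arenas, Mu\~noz and Riveros \cite{AMR}.

\section{Multiteam Semantics}

We use the definitions of \cite{GW}. As in the proof given there, all
structures $\fA$ are finite and relational, and the universe $A$ has at least
two elements.

\subsection*{Multiteams and their logics}

A \emph{team} is a set of assignments into $A$ with a common finite domain of
variables. A \emph{multiteam} $M$ is a finite multiset of such assignments. We
call the individual occurrences of assignments its \emph{rows}, and write $|M|$
for their number. The union $M\uplus N$ adds multiplicities. For a tuple $\tu$
of variables, $M(\tu)$ is the multiset of the values of $\tu$ in the rows of
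$M$. For a first-order formula $\zeta$, the multiteam $M_\zeta$ consists of the
rows that satisfy $\zeta$.

The \emph{universal extension} of $M$ on $y$ replaces each row $s$ by the $|A|$
rows $s[y\mapsto a]$, $a\in A$. A \emph{Skolem extension} of $M$ on $y$
replaces each row $s$ by one row $s[y\mapsto a]$. Here $a$ is chosen separately
for each row, so equal rows may receive different values.

\begin{definition}
For a collection $\Omega$ of atomic properties of multiteams, the formulae of
$\fom[\Omega]$ are built from first-order literals and atoms from $\Omega$ by
$\land,\lor,\A,\E$. Their semantics is as follows.
\begin{itemize}
\item A literal holds in $M$ if every row satisfies it.
\item $\fA\models_M\phi\land\theta$ if $\fA\models_M\phi$ and
$\fA\models_M\theta$.
\item $\fA\models_M\phi\lor\theta$ if $M=M_1\uplus M_2$ with
$\fA\models_{M_1}\phi$ and $\fA\models_{M_2}\theta$.
\item $\fA\models_M\A y\,\phi$ if $\phi$ holds in the universal extension of
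$M$ on $y$.
\item $\fA\models_M\E y\,\phi$ if $\phi$ holds in some Skolem extension of $M$
on $y$.
\end{itemize}
For tuples of equal length, the \emph{inclusion atom} $\tu\mincl\tv$ holds in
$M$ if $M(\tu)$ is a submultiset of $M(\tv)$. The \emph{exclusion atom}
$\tu\mid\tv$ holds if $M(\tu)$ and $M(\tv)$ have no common element.
\end{definition}

Both $M(\tu)$ and $M(\tv)$ have size $|M|$, so $\tu\mincl\tv$ just says that
$M(\tu)=M(\tv)$. Every formula of $\inex$ holds in the empty multiteam.

\subsection*{Two abbreviations}

Let $\zeta$ be a quantifier-free first-order formula, let $\neg\zeta$ be its
negation in negation normal form, and let $z$ be a new variable. We put
\[
\zeta\to\chi \;:=\; \neg\zeta\lor(\zeta\land\chi),
\qquad\qquad
\dep(\tx,y)\;:=\;\A z\,(z\neq y\to \tx z\mid\tx y),
\]
and write $\dep(y)$ when $\tx$ is empty.

\begin{lemma}\label{lem:abbr}
\begin{enumerate}
\item $\fA\models_M\zeta\to\chi$ if, and only if, $\fA\models_{M_\zeta}\chi$.
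\item $\fA\models_M\dep(\tx,y)$ if, and only if, rows of $M$ that agree on
$\tx$ also agree on $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, a quantifier-free first-order formula holds in a multiteam
precisely when every row satisfies it. So the only split that can witness
$\zeta\to\chi$ is $M_{\neg\zeta}\uplus M_\zeta$, which gives (1). In (2), the
exclusion atom is therefore evaluated on the rows $s[z\mapsto a]$ with
$a\neq s(y)$. It fails precisely when two such rows $s[z\mapsto a]$ and
$s'[z\mapsto a']$ satisfy $s(\tx)=s'(\tx)$ and $a=s'(y)$. This requires
$s(y)\neq s'(y)$. Conversely, if $s,s'$ agree on $\tx$ but not on $y$, take
$a=s'(y)$ and $a'=s(y)$.
\end{proof}

\section{From Multiteams to Existential Second-Order Logic}

A function $f\colon A^k\to\N$ represents the multiteam $M_f$ on a $k$-tuple
$\tx$ of variables in which $\tx\mapsto\ta$ occurs $f(\ta)$ times. We write
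$|f|:=\sum_{\ta}f(\ta)=|M_f|$. The pair $(\fA,f)$ is a \emph{multiteam
structure}; we suppress its numerical part $\N$ in the notation.

\begin{definition}
The terms and formulae of $\fomts$ are given by
\[
t::=0\ \big|\ g\tv\ \big|\ t+t\ \big|\ \Sigma_{\tv}\{t:\alpha\},
\qquad
\eta::=\alpha\ \big|\ t=t\ \big|\ \eta\land\eta\ \big|\ \eta\lor\eta\
\big|\ \E y\,\eta\ \big|\ \A y\,\eta .
\]
Here $g$ denotes a function from tuples over $A$ to $\N$, and $\alpha$ is a
literal in the vocabulary of $\fA$. Variables range over $A$, and the semantics
is Tarski's. The term $\Sigma_{\tv}\{t:\alpha\}$ is the sum of $t$ over all
values of $\tv$ that satisfy $\alpha$; a trivial $\alpha$ is omitted. The
sentences of $\esomts$ have the form
\begin{equation}\label{eq:eso}
\psi(f)=(\E g_1\preceq|f|\cdot|A|^{\ell_1})\cdots
(\E g_m\preceq|f|\cdot|A|^{\ell_m})\;\eta_0 ,
\end{equation}
where $\ell_i\in\N$ and $\eta_0$ is a sentence of $\fomts$ in
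$f,g_1,\dots,g_m$. Such a sentence holds in $(\fA,f)$ if
$(\fA,f,g_1,\dots,g_m)\models\eta_0$ for some functions $g_i$ with
$|g_i|\le|f|\cdot|A|^{\ell_i}$.
\end{definition}

An atom is \emph{definable in $\fomts$} if, for every domain $\tx$ containing
its variables, some sentence of $\fomts$ holds in $(\fA,f)$ precisely when the
atom holds in $M_f$. For example, let
$T_{\tu}(\tz):=\Sigma_{\tx}\{f\tx:\tu=\tz\}$, where a conjunction of conditions
abbreviates nested sums over the empty tuple. Then $\tu\mincl\tv$ and
$\tu\mid\tv$ are defined, respectively, by
\[
\A\tz\;T_{\tu}(\tz)=T_{\tv}(\tz)
\qquad\text{and}\qquad
\A\tz\,\bigl(T_{\tu}(\tz)=0\lor T_{\tv}(\tz)=0\bigr).
\]
In particular, the following theorem applies to $\inex$.

\begin{theorem}[Gr\"adel and Wilke]\label{thm:easy}
Let all atoms in $\Omega$ be definable in $\fomts$. For every
$\phi\in\fom[\Omega]$ there is a sentence $\psi(f)\in\esomts$ such that, for
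all $\fA$ and $f$, we have $\fA\models_{M_f}\phi$ if, and only if,
$(\fA,f)\models\psi$.
\end{theorem}

\begin{proof}
Take a function symbol $g_\theta$ for each node $\theta$ of the syntax tree of
$\phi$, with $g_\phi:=f$. It is to represent the multiteam on which $\theta$ is
evaluated. Writing $\tx$ for the domain of that multiteam, we impose the
following condition at $\theta$:
\[
\begin{array}{ll}
\theta\text{ a literal:} & \A\tx\,(g_\theta\tx=0\lor\theta);\\[2pt]
\theta\text{ an atom from }\Omega\text{:} &
  \text{its definition, applied to }g_\theta;\\[2pt]
\theta=\theta_1\land\theta_2\text{:} &
  \A\tx\,(g_{\theta_1}\tx=g_\theta\tx\land g_{\theta_2}\tx=g_\theta\tx);\\[2pt]
\theta=\theta_1\lor\theta_2\text{:} &
  \A\tx\;g_{\theta_1}\tx+g_{\theta_2}\tx=g_\theta\tx;\\[2pt]
\theta=\A y\,\theta_1\text{:} &
  \A\tx\,\A y\;g_{\theta_1}\tx y=g_\theta\tx;\\[2pt]
\theta=\E y\,\theta_1\text{:} &
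  \A\tx\;\Sigma_y\{g_{\theta_1}\tx y\}=g_\theta\tx.
\end{array}
\]
(If $y$ already belongs to the domain, then in the last two lines $\tx$ lists
the other variables, and the right side is $\Sigma_y\{g_\theta\tx y\}$.) These
conditions restate the semantic rules, so they have a common solution precisely
when $\fA\models_{M_f}\phi$. Every solution satisfies
$|g_\theta|\le|f|\cdot|A|^{d}$, where $d$ is the number of universal
quantifiers above $\theta$. Quantifying the $g_\theta$, $\theta\neq\phi$, with
these bounds yields $\psi$.
\end{proof}

\section{The Converse Translation}

Fix a sentence $\psi(f)$ as in \eqref{eq:eso}. Put $g_0:=f$, $\ell_0:=0$ and
$\ell:=\max_i\ell_i$. All terms and formulae of $\fomts$ in this section use
only the function symbols $g_0,\dots,g_m$.

\subsection*{Encoding the functions}

Let $V$ consist of the following distinct variables, none of which occurs in
$\psi$:
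\[
c_0,\ c_1,\qquad z_1,\dots,z_\ell,\qquad u_1,\dots,u_m,\qquad
\ty_0,\dots,\ty_m .
\]
The length of $\ty_i$ is the arity of $g_i$, and $\ty_0$ serves as the domain
of $M_f$. Define
\[
\pi_j:=\bigwedge_{j<k\le\ell}z_k=c_0,\qquad
\rho_0:=\pi_0,\qquad
\rho_i:=\pi_{\ell_i}\land u_i=c_0\quad(1\le i\le m),
\]
where an empty conjunction is read as $c_0=c_0$.

\begin{definition}
A \emph{base} over $\fA$ is a non-empty multiteam $B$ with domain $V$ in which
$c_0$ and $c_1$ have constant values $e_0\neq e_1$. It encodes the structure
$\fD_B:=(\fA,g_0^B,\dots,g_m^B)$, where $g_i^B(\ta)$ is the number of rows of
$B$ that satisfy $\rho_i$ and map $\ty_i$ to $\ta$.
\end{definition}

Below, $\tx$ is always a tuple of distinct variables outside $V$. The formulae
that we construct do not depend on $\fA$ or $B$.

\subsection*{Terms}

\begin{lemma}\label{lem:terms}
Let $t$ be a term with free variables among $\tx$. For every sufficiently long
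tuple $\tw$ of new variables there is a quantifier-free first-order formula
$\gamma_t(V,\tx,\tw)$ with the following property. For every base $B$ and every
assignment $s$ to $\tx$, the value of $t$ in $\fD_B$ under $s$ is the number of
pairs $(b,\ta)$, with $b$ a row of $B$ and $\ta\in A^{|\tw|}$, such that
$\fA\models\gamma_t[b,s,\ta]$.
\end{lemma}

\begin{proof}
We use induction on the depth of $t$, and put
\begin{align*}
\gamma_0&:=c_0\neq c_0,\\
\gamma_{g_i\tv}&:=\rho_i\land\ty_i=\tv\land\tw=c_0\dots c_0,\\
\gamma_{t+t'}&:=(w_1=c_0\land\gamma_t)\lor(w_1=c_1\land\gamma_{t'}),\\
\gamma_{\Sigma_{\tv}\{t:\alpha\}}&:=\alpha\land\gamma_t .
\end{align*}
The first formula has no solutions. The second admits one value of $\tw$ for
each row counted by $g_i^B(s(\tv))$. In the third, $\gamma_t$ and $\gamma_{t'}$
are formed with $w_2w_3\dots$ in place of $\tw$. The two disjuncts exclude each
other, so their counts add up. In the fourth, we first rename the bound
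variables $\tv$ so that $\tw=\tv\tw'$, and form $\gamma_t$ with $\tx\tv$ and
$\tw'$ in place of $\tx$ and $\tw$. Each value of $\tv$ that satisfies $\alpha$
then contributes the corresponding value of $t$.
\end{proof}

\subsection*{Formulae}

For a base $B$ and a team $X$ with domain $\tx$, let $B\times X$ be the
multiteam with one row $b\cup s$ for each row $b$ of $B$ and each $s\in X$. It
consists of one copy of $B$ for each $s\in X$. Since $X$ is a set, two rows lie
in the same copy precisely when they agree on $\tx$.

For a formula $\eta\in\fomts$ with free variables among $\tx$, we define
$\eta^{\tx}\in\inex$ as follows. The variables $y,v,v',\tw$ lie outside $V$ and
$\tx$, after renaming bound variables of $\eta$ if necessary.
\begin{align*}
\alpha^{\tx}&:=\alpha,\\
(\eta\land\theta)^{\tx}&:=\eta^{\tx}\land\theta^{\tx},\\
(\A y\,\eta)^{\tx}&:=\A y\;\eta^{\tx y},\\
(\E y\,\eta)^{\tx}&:=\E y\,\bigl(\dep(\tx,y)\land\eta^{\tx y}\bigr),\\
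(\eta\lor\theta)^{\tx}&:=\E y\,\bigl(\dep(\tx,y)\land(y=c_0\to\eta^{\tx y})
   \land(y\neq c_0\to\theta^{\tx y})\bigr),\\
(t=t')^{\tx}&:=\A v\,\A v'\,\A\tw\,\bigl(\delta\to\tx v\mincl\tx v'\bigr).
\end{align*}
In the clause for disjunction, $y$ is new. In the last clause, $v,v',\tw$ are
new, $\tw$ is long enough for both terms, and
\[
\delta:=(vv'=c_0c_1\land\gamma_t)\lor(vv'=c_1c_0\land\gamma_{t'}).
\]

\begin{lemma}\label{lem:formulae}
For every base $B$ and every team $X$ with domain $\tx$,
\[
\fA\models_{B\times X}\eta^{\tx}
\quad\Longleftrightarrow\quad
\fD_B\models\eta[s]\ \text{ for all }s\in X .
\]
\end{lemma}

\begin{proof}
We use induction on $\eta$, for all $\tx$ and $X$ at once. The claim holds for
literals because $B$ is non-empty, and conjunction is immediate.

\emph{Universal quantification.} The universal extension of $B\times X$ on $y$
is $B\times X'$, where $X'=\{s[y\mapsto a]:s\in X,\ a\in A\}$. Apply the
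induction hypothesis to $X'$.

\emph{Existential quantification.} By Lemma~\ref{lem:abbr}, a Skolem extension
of $B\times X$ on $y$ satisfies $\dep(\tx,y)$ precisely when $y$ is constant on
each copy of $B$. These extensions are the multiteams $B\times X_h$, where
$h\colon X\to A$ and $X_h=\{s[y\mapsto h(s)]:s\in X\}$. By induction, the
translation therefore says that some $h$ provides a witness for every $s\in X$.

\emph{Disjunction.} The admissible extensions are again the $B\times X_h$. The
guards $y=c_0$ and $y\neq c_0$ select the whole copies with $h(s)=e_0$ and
$h(s)\neq e_0$, respectively. By induction, the translation says that, for some
$h$, every $s$ with $h(s)=e_0$ satisfies $\eta$ and every other $s$ satisfies
$\theta$. Since $e_1\neq e_0$, such an $h$ exists precisely when every $s\in X$
satisfies $\eta\lor\theta$.

\emph{Equations.} Let $N$ consist of the rows that satisfy $\delta$ in the
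universal extension of $B\times X$ on $v,v',\tw$. By Lemma~\ref{lem:abbr}, the
translation says that $N(\tx v)=N(\tx v')$. Write $t[s]$ and $t'[s]$ for the
values of the terms in $\fD_B$. By Lemma~\ref{lem:terms}, the rows of $N$ that
extend a given $s\in X$ are $t[s]$ rows with $vv'=e_0e_1$ and $t'[s]$ rows with
$vv'=e_1e_0$. The multiplicities are therefore
\[
\begin{array}{c|cc}
 & (s(\tx),e_0) & (s(\tx),e_1)\\ \hline
N(\tx v) & t[s] & t'[s]\\
N(\tx v') & t'[s] & t[s]
\end{array}
\]
for $s\in X$, and no other values occur. The two multisets are equal precisely
when $t[s]=t'[s]$ for all $s\in X$.
\end{proof}

\subsection*{Sentences}

It remains to let the quantifiers of multiteam logic guess a base.

\begin{theorem}[Gr\"adel and Wilke]\label{thm:main}
For every sentence $\psi(f)\in\esomts$ there is a formula $\phi\in\inex$ such
that, for all $\fA$ and all $f\neq0$, we have $\fA\models_{M_f}\phi$ if, and
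only if, $(\fA,f)\models\psi$. If $\psi(0)$ is valid, the equivalence also
holds for $f=0$.
\end{theorem}

\begin{proof}
Let $\eta_0^*$ be the translation of $\eta_0$ with empty $\tx$, and put
\[
\phi(\ty_0):=\E c_0\E c_1\,\bigl(\dep(c_0)\land\dep(c_1)\land c_0\neq c_1\land
\A z_1\dots\A z_\ell\;\E u_1\E\ty_1\dots\E u_m\E\ty_m\;\eta_0^*\bigr).
\]
Let $f\neq0$. The first three conjuncts say that $c_0,c_1$ have constant values
$e_0\neq e_1$, and such values exist since $|A|\ge2$. Fix any such pair. After
the universal quantifiers, exactly $|f|\cdot|A|^j$ rows satisfy $\pi_j$, and
the rows satisfying $\pi_0$ form one copy of $M_f$. Hence every choice for the
remaining existential quantifiers produces a base $B$ with
\[
g_0^B=f\qquad\text{and}\qquad|g_i^B|\le|f|\cdot|A|^{\ell_i}\quad(1\le i\le m).
\]

Conversely, all functions $g_1,\dots,g_m$ within these bounds arise in this
way. For each $i\geq 1$, there are at least $|g_i|$ rows satisfying
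$\pi_{\ell_i}$. Among them choose pairwise disjoint groups of $g_i(\ta)$ rows,
one group for each $\ta$, and give $u_i\ty_i$ the value $e_0\ta$ in the group
for $\ta$. In all other rows, give $u_i$ the value $e_1$ and $\ty_i$ any value.
The choices for different $i$ concern different variables, so they do not
interfere.

By Lemma~\ref{lem:formulae} with $X=\{\emptyset\}$, we have
$\fA\models_B\eta_0^*$ if, and only if, $\fD_B\models\eta_0$. So $\phi$ holds
in $M_f$ precisely when some $g_1,\dots,g_m$ within the bounds satisfy
$\eta_0$, that is, when $(\fA,f)\models\psi$. The last assertion follows
because $\phi$ holds in the empty multiteam.
\end{proof}

Theorems~\ref{thm:easy} and~\ref{thm:main} together give the characterisation
of $\inex$. If the exponents $\ell_i$ are written in unary, each symbol of
$\psi$ gives rise to $O(|\psi|)$ symbols of $\phi$, so the translation has
quadratic size.

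\begin{example}
The sentence $(\E g_1\preceq|f|)\,\A x\;g_1x+g_1x=fx$ says that all
multiplicities are even. Here $\ell=0$, and one variable $w$ suffices. Up to
equivalence, the two counting formulae are
\[
\gamma_{g_1x+g_1x}=(w=c_0\lor w=c_1)\land u_1=c_0\land y_1=x,
\qquad
\gamma_{fx}=(w=c_0\land y_0=x).
\]
The example also shows that the assumption $|A|\ge2$ is needed. Over a
one-element structure, an induction on formulae shows that $\inex$ cannot
distinguish non-empty multiteams with the same domain, whereas this sentence
detects the parity of their size.
\end{example}

\end{document}
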